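\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Inheritance of hyperuniformity under stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let a point process $\Phi$ on $\R^d$ be stably matched with an independent stationary determinantal (for instance Poisson) process $\Psi$ of larger intensity, and let $\Psi^\tau$ be the set of matched points of $\Psi$. If $\Phi$ is a lattice, or any deterministic set of upper uniform density less than the intensity of $\Psi$, we show that $\Psi^\tau$ is number rigid and that its number variance is at most of surface order. No decay of the kernel is assumed. We then settle the conjecture of Klatt, Last and Yogeshwaran that $\Psi^\tau$ is hyperuniform whenever $\Phi$ is. It is true for $d=1$ and false for every $d\ge2$. In the plane it holds under an integral condition on the number variance of $\Phi$, and this condition is sharp. For determinantal $\Phi$ it holds in all dimensions.
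\end{abstract}

\section{Introduction}

A stable matching in the sense of Gale and Shapley \cite{GS} and Holroyd, Pemantle, Peres and Schramm \cite{HPPS} selects from a dense point process one partner for each point of a sparser one. The selected points are a perturbation of the sparser process, and one may expect them to share its large-scale fluctuations. In this article we determine when they do.

Let $\Psi$ be a stationary determinantal point process on $\R^d$ with intensity $\alpha>1$. We count the Poisson process as determinantal; see the appendix. Let $\Phi$ be an independent simple point process. Whenever $\Phi$ is stationary, we take its intensity to be $1$. An example is the \emph{stationarized lattice} $\Z^d+U$, with $U$ uniform on $[0,1)^d$. We write $\Psi^\tau$ for the set of points of $\Psi$ that have a partner in the stable matching $\tau$ of $\Phi$ and $\Psi$. A point process $\Xi$ is \emph{hyperuniform} if $\BV\Xi(B_r)=o(r^d)$, where $B_r$ is the ball of radius $r$ around the origin. It is \emph{number rigid} \cite{GP} if $\Xi\setminus A$ almost surely determines $\Xi(A)$, for each bounded Borel set $A$.

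The process $\Psi^\tau$ was introduced by Klatt, Last and Yogeshwaran \cite{KLY}. For $\Phi=\Z^d$ they proved number rigidity. They also proved hyperuniformity, provided that the kernel $K$ of $\Psi$ satisfies
\begin{equation}\label{decay}
\sum_{w\in\Z^d}\|w\|^\gamma\sup_{\|x-y\|\ge\|w\|}|K(x,y)|^2<\infty\quad\text{for some }\gamma>0.
\end{equation}
This excludes, for example, products of sine kernels in $d\ge2$. They obtained the rate $O(r^{d-1})$ in the Poisson case only. In \cite[Section 11]{KLY} they conjectured that hyperuniformity and rigidity persist for the stationarized lattice, and that hyperuniformity passes from an arbitrary $\Phi$ to $\Psi^\tau$. They also asked whether large variances are inherited, as for the intersection points of Poisson hyperplanes, and whether there is any rigidity beyond that of the number of points.

We first remove \eqref{decay} and obtain the optimal rate. For every determinantal $\Psi$, every deterministic $\Phi$ of upper uniform density less than $\alpha$, and every convex body $W$,
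\[
\BV\Psi^\tau(rW)=O(r^{d-1}),
\]
and $\Psi^\tau$ is number rigid (Theorems \ref{tdet} and \ref{trigid}). Both statements hold for the stationarized lattice if $W$ is a ball. For Poisson $\Psi$ the structure factor is then of exact order $\|k\|^2$ near the origin, as the simulations in \cite{KLY} suggested, and there is no further rigidity (Theorems \ref{tlat} and \ref{ttol}).

We then turn to a general stationary hyperuniform $\Phi$. The answer depends on the dimension, but not on $\alpha$ or on the kernel.
\begin{itemize}
\item For $d=1$, the process $\Psi^\tau$ is always hyperuniform (Corollary \ref{cgen}).
\item For $d=2$, it is hyperuniform if $\int_1^\infty r^{-3}\BV\Phi(B_r)\,dr<\infty$ (Corollary \ref{cgen}). Every sufficiently regular growth rate for which the integral diverges, such as $r^2/\log r$, admits an ergodic counterexample (Theorem \ref{tc2}).
\item For $d\ge3$, we always have $\BV\Psi^\tau(B_r)=o(r^{2d-2})$. No better bound holds, even if $\Phi$ is ergodic and $\BV\Phi(B_r)=O(r^{d-1})$ (Corollary \ref{cgen} and Theorem \ref{tc1}).
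\end{itemize}
Determinantal processes $\Phi$ pass on their hyperuniformity in all dimensions (Theorem \ref{tdpp}), and the hyperplane process passes on its asymptotic variance (Corollary \ref{cgen}).

Since \cite{KLY}, hyperuniformity under general transports has been studied by several authors. Dereudre, Flimmel, Huesmann and Lebl\'e \cite{DFHL} showed that perturbations with a finite $d$-th moment preserve the hyperuniformity of a lattice if $d\le2$. This covers our stationarized lattice in these dimensions, without a rate. They also gave counterexamples for $d\ge3$. In those examples the displacements are freely chosen, whereas here they are dictated by $\Phi$ and $\Psi$. Klatt, Last, Lotz and Yogeshwaran \cite{KLLY} and Lotz and Klatt \cite{LK} gave persistence criteria for general sources. These require mixing of the transport, or moments of the displacements together with control of their fluctuations. For a lattice and a Poisson process, hypotheses of this kind are accessible through the estimates in \cite{KLY}. Our results make no assumption on the transport. The planar integral condition above is the $\star$-hyperuniformity of Huesmann and Lebl\'e \cite{HL}, who showed it to be equivalent to finite Coulomb energy.

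Section \ref{smatch} contains our main tool, a deterministic bound on the edge lengths of a stable matching. It also describes the chain of changes caused by deleting a point. Section \ref{stail} derives tail bounds for both. In Section \ref{shyp} we combine them with a Poincar\'e inequality, which takes the place of mixing, and in Section \ref{srig} we use them to study rigidity. Section \ref{sgen} treats general stationary $\Phi$, and Section \ref{scounter} gives the counterexamples. We end with some open questions. The appendix proves the Poincar\'e inequality and recalls facts on spectral measures.

\section{Stable matchings}\label{smatch}

We identify locally finite sets with counting measures and write $\lambda_d$ for Lebesgue measure. Balls $B(x,r)$ are closed. Cubes are axis-parallel and, unless stated otherwise, half-open. A \emph{grid of side $s$} is a translate of the standard partition of $\R^d$ into cubes of side $s$. A \emph{convex body} is a compact convex set with non-empty interior. The constants $c,C>0$ may change from line to line.

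Let $\varphi$ and $\psi$ be locally finite sets, whose points we call \emph{red} and \emph{blue} respectively. Given a partial matching $\tau$ of red with blue points, put $D(z):=\|\tau(z)-z\|$, with $D(z):=\infty$ if $z$ is unmatched. Matched pairs are called \emph{edges}. The matching is \emph{stable} if
\begin{equation}\label{stable}
\min\{D(p),D(x)\}\le\|p-x\|,\qquad p\in\varphi,\ x\in\psi .
\end{equation}
A stable matching is produced by the algorithm of \cite{GS}. In each round, every red point proposes to the nearest blue point that has not rejected it, and every blue point rejects all but its nearest proposer. Ties are broken lexicographically. Each blue point changes its choice finitely often, and the limit satisfies \eqref{stable}. The result is measurable and translation covariant, and we use it whenever uniqueness is not known.

Red and blue points with large $D$ must keep away from each other; this was already exploited in \cite{HPPS}. When the densities differ, it makes the set of such red points porous at every scale. This leads to the following bound.

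\begin{theorem}\label{tporous}
For $0<a<b$ there is $M=M(d,b/a)\in\N$ with the following property. Let $\tau$ be a stable matching, let $p\in\varphi$, and fix a grid of side $s>0$. If every cube $Q$ of the grid that meets $B(p,Ms)$ satisfies
\begin{equation}\label{good}
\varphi(Q)\le as^d,\qquad \psi(Q)\ge bs^d,
\end{equation}
then $D(p)\le Ms$.
\end{theorem}

\begin{proof}
Choose an integer $N>d$ with $bN^d>a(N+2d)^d$ and put $\theta:=1-N^{-d}$. Then choose $n\in\N$ with
\begin{equation}\label{choicen}
bN^d>a(N+2)^d+a\theta^n(2d+1)^dN^d,
\end{equation}
and set $M:=d(2d+2)N^{n+1}$. Let $Q\ni p$ be a cube of side $N^{n+1}s$ made of grid cubes. Let $Q'$ and $Q''$ be the concentric cubes of sides $(N+2)N^ns$ and $(2d+1)N^{n+1}s$. All cubes used below lie in $B(p,Ms)$. Call a red point $q$ \emph{long} if $D(q)>dN^{n-1}s$.

Let $V\subset Q''$ be a cube of side $Nt$ made of grid cubes, where $t=N^{j-1}s$ and $1\le j\le n$. It contains a blue point $x$ with $D(x)>dt$. Indeed, otherwise all its blue points would have partners in the concentric cube of side $(N+2d)t$, which would give $bN^d\le a(N+2d)^d$. Divide $V$ into $N^d$ cubes of side $t$. A red point $q$ in the same subcube as $x$ has $\|q-x\|\le dt<D(x)$, so $D(q)\le dt$ by \eqref{stable}. Thus one of the subcubes contains no long point. By induction on $j$, the cube $V$ contains at most $a(N^d-1)^js^d=a\theta^j\lambda_d(V)$ long points. Hence $Q''$ contains at most $a\theta^n\lambda_d(Q'')$ long points.

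Suppose that $D(p)>dN^{n+1}s$. By \eqref{stable}, each blue $x\in Q$ has $D(x)\le\|x-p\|\le dN^{n+1}s$. Its partner therefore lies in $Q''$, and is long unless it lies in $Q'$. We obtain $b\lambda_d(Q)\le a\lambda_d(Q')+a\theta^n\lambda_d(Q'')$, contradicting \eqref{choicen}.
\end{proof}

A \emph{chain} is a finite or infinite sequence $(z_0,z_1,\dots)$ of distinct points of alternating colours. It is \emph{ascending} (\emph{descending}) if the step lengths $\|z_i-z_{i-1}\|$ strictly increase (decrease). We call $(\varphi,\psi)$ \emph{regular} if the red--blue distances are positive and pairwise distinct and there is no infinite descending chain. Deleting points preserves regularity. The uniqueness statement in the next lemma is known; see \cite[Lemma 15]{HPPS}.

\begin{lemma}\label{ldelete}
A regular pair has a unique stable matching $\tau$. Let $\tau_z$ be the stable matching after deletion of a point $z$. If $z$ is unmatched, then $\tau$ and $\tau_z$ have the same edges. Otherwise the edges belonging to exactly one of them form an ascending chain starting at $z$, whose steps lie alternately in $\tau$ and $\tau_z$.
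\end{lemma}

\begin{proof}
Take any stable matchings before and after the deletion, and let $G$ be their symmetric difference. Its degrees are at most two, and that of $z$ is at most one. Let $e$ be an edge of $G$ not containing $z$. Apply \eqref{stable} to the ends of $e$ in the matching that does not contain $e$. This gives a strictly shorter edge adjacent to $e$, which again belongs to $G$. The iteration of this step must stop, as there is no infinite descending chain, and it can only stop at the edge containing $z$. So every edge of $G$ is reached from $z$ by an ascending chain in $G$, as claimed. Without a deletion, the same argument gives uniqueness.
\end{proof}

If this chain is finite, we denote its last point by $z^*$. For unmatched $z$ we put $z^*:=z$. Let $\varphi^\tau$ and $\psi^\tau$ be the sets of matched points, and define the signed measure
\[
\Delta:=\psi^\tau-\varphi^\tau=\sum_{p\in\varphi^\tau}(\delta_{\tau(p)}-\delta_p).
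\]
The inner points of the chain are matched both before and after the deletion, and each edge contributes total mass zero. Hence, if the chain is finite,
\begin{equation}\label{change}
\text{deleting $z$ changes $\Delta$ by }\pm(\delta_z-\delta_{z^*}).
\end{equation}

\section{Tail bounds for the matching distance and for chains}\label{stail}

Theorem \ref{tporous} with $a=1$ immediately gives the following result.

\begin{corollary}
Let $\Z^d$ be stably matched with an arbitrary stationary point process $\Psi$, let $b>1$ and let $M=M(d,b)$. Then
\[
\BP(D(0)>Ms)\le(2M+2)^d\,\BP\big(\Psi([0,s)^d)<bs^d\big),\qquad s\in\N.
\]
\end{corollary}

For determinantal $\Psi$ and $b<\alpha$ the right-hand side is at most $Ce^{-cs^d}$ by \eqref{chernoff}, which recovers \cite[Theorem 5.1]{KLY}.

From now on, the blue points form a stationary determinantal process $\Psi$ with intensity $\alpha>1$, and the red points form an independent simple point process $\Phi$. Since $\Psi$ has correlation functions, the red--blue distances are almost surely positive and distinct. Until the end of Section \ref{srig} we assume one of the following conditions.
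\begin{itemize}
\item[(A)] There are constants $0<a<\alpha$ and $s_1$ such that $\Phi(Q)\le as^d$ for all cubes $Q$ of side $s\ge s_1$.
\item[(B)] $\Phi$ is a stationary determinantal process with intensity $1$.
\end{itemize}
Both $\Z^d$ and the stationarized lattice satisfy (A).

Call an ascending chain in $(\Phi,\Psi)$ \emph{relevant} if each step length $\|z_i-z_{i-1}\|$ is at most the length of some edge at $z_i$, taken from $\tau$ or from one of the matchings $\tau_z$, $z\in\Phi\cup\Psi$. The chains of Lemma \ref{ldelete} are relevant. Let $\Lambda(y)$ be the supremum of the total lengths of relevant chains starting in $y+[0,1)^d$.

\begin{proposition}\label{pchain}
Almost surely $(\Phi,\Psi)$ is regular and all red points are matched. Moreover,
\[
\BP(\Lambda(y)>n^{2d+3})\le Ce^{-cn},\qquad n\in\N,\ y\in\R^d.
\]
In particular, there is almost surely no infinite relevant chain.
\end{proposition}

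\begin{proof}
The assumptions are translation invariant, so we take $y=0$. We first count chains as in \cite{DL} and \cite[Lemma 3.5]{KLY}. For $\ell\ge1$, let $N(\ell,m)$ be the number of ascending or descending chains $(p_0,x_1,p_1,\dots,x_m,p_m)$ with $p_0\in\Phi\cap B_{2\ell}$ and with steps of length at most $\ell$. Under (A) or (B), the expected number of choices of the red points is at most $(C\ell^d)^{m+1}$. Given these, the distances $\|x_i-p_{i-1}\|$ must be monotone in $i$. By \eqref{hadamard}, the expected number of choices of the blue points is therefore at most $2(\alpha\lambda_d(B_\ell))^m/m!$. Thus
\begin{equation}\label{count}
\BE N(\ell,m)\le C\ell^d(C\ell^{2d})^m/m!.
\end{equation}
Letting $m\to\infty$ for each $\ell\in\N$ proves regularity.

Fix $a<b<\alpha$, with $a$ as in (A), or with $a>1$ in case (B). Let $M$ be as in Theorem \ref{tporous} and put $\kappa:=2d+3$. Let $G_n$ be the event that, for every integer $s\ge n$, every cube of the standard grid of side $s$ meeting $B_{s^\kappa+Ms}$ contains at most $as^d$ red and at least $bs^d+1$ blue points. By \eqref{chernoff} and a union bound, $\BP(G_n^c)\le Ce^{-cn}$. On $G_n$, Theorem \ref{tporous} gives
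\begin{equation}\label{growth}
D(p)\le M\max\{n,\lceil\|p\|^{1/\kappa}\rceil\}
\end{equation}
for all red $p$, in $\tau$ and in every $\tau_z$. In particular, all red points are almost surely matched.

Let $n$ be large and assume $G_n$. A step of a relevant chain that starts in $B_{n^\kappa/2}$ then has length at most $Mn$. Otherwise it is bounded by the length $\ell>Mn$ of an edge at its endpoint. By \eqref{growth}, the red end $p$ of that edge satisfies $\|p\|>n^\kappa$ and $\ell\le\|p\|/4$. The step would then start at distance at least $\|p\|-2\ell>n^\kappa/2$ from the origin.

Put $m:=n^{2d+1}$, so that $\sqrt d+(2m+1)Mn\le n^\kappa/2$ for large $n$. By induction, the first $2m+1$ steps of any relevant chain starting in $[0,1)^d$ have length at most $Mn$. If $N(Mn,m)=0$, such a chain has at most $2m$ steps, and so $\Lambda(0)\le n^\kappa$. Finally, \eqref{count} and $m!\ge(m/e)^m$ give $\BE N(Mn,m)\le Cn^d(C/n)^m\le Ce^{-n}$.
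\end{proof}

\section{Hyperuniformity}\label{shyp}

None of the results in this section needs any decay of the kernels.

\begin{theorem}\label{tdet}
Let $\Phi$ be deterministic and satisfy {\rm(A)}; for instance, $\Phi=\Z^d$. For each convex body $W$ there is $C$ such that $\BV\Psi^\tau(rW)\le Cr^{d-1}$ for all $r\ge1$.
\end{theorem}

The spectral measure $S_\xi$ of a stationary random measure $\xi$ is defined in \eqref{spectral}.

\begin{theorem}\label{tlat}
Let $\Phi$ be the stationarized lattice, and let $Y$ be the partner of $0$ in the matching of $\Z^d$ with $\Psi$. Then
\[
S_{\Psi^\tau}(dk)=\sigma(k)\,dk+(2\pi)^d\sum_{w\in2\pi\Z^d\setminus\{0\}}|\BE e^{i\langle w,Y\rangle}|^2\,\delta_w(dk),
\]
where $\sigma(k)\le C\min\{\|k\|^2,1\}$. Moreover, $\BV\Psi^\tau(B_r)\le Cr^{d-1}$ for $r\ge1$. If $\Psi$ is Poisson, then also $\sigma(k)\ge c\min\{\|k\|^2,1\}$ and $\BV\Psi^\tau(B_r)\ge cr^{d-1}$ for $r\ge1$.
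\end{theorem}

The order $r^{d-1}$ is also optimal for the other kernels, since by a theorem of Beck \cite{Beck} no stationary point process of positive intensity has variance $o(r^{d-1})$ in balls.

\begin{theorem}\label{tdpp}
Assume {\rm(B)}. Then $S_{\Psi^\tau-\Phi}(dk)\le C\min\{\|k\|^2,1\}\,dk$, and
\[
\BE\big(\Psi^\tau(rW)-\Phi(rW)\big)^2=O(r^{d-1})
\]
for each convex body $W$. In particular, $\Psi^\tau$ is hyperuniform if and only if $\Phi$ is.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tdet}]
By Theorem \ref{tpoincare} and \eqref{change}, the variance is at most the expected number of $x\in\Psi$ such that exactly one of $x$ and $x^*$ lies in $rW$. For $q\in\Z^d$ put $t_q:=\dist(q,\partial(rW))$. If such an $x$ lies in $q+[0,1)^d$, then $\Lambda(q)\ge t_q-\sqrt d$. The Cauchy--Schwarz inequality and Proposition \ref{pchain} give
\[
\BV\Psi^\tau(rW)\le C\sum_{q\in\Z^d}\BP\big(\Lambda(q)\ge t_q-\sqrt d\big)^{1/2}\le C\sum_{q\in\Z^d}(1+t_q)^{-d-1}.
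\]
For $r,t\ge1$ there are at most $Ct^dr^{d-1}$ points $q$ with $t_q\le t$. Summing over dyadic values of $t$ completes the proof.
\end{proof}

For the other two proofs, $\Phi$ is stationary, and we define $\nu:=\BE\sum_{z}\delta_{z^*-z}$, where the sum is over $z\in(\Phi\cup\Psi)\cap[0,1)^d$. By Proposition \ref{pchain}, this finite measure has moments of all orders. For bounded $f$ with compact support, Campbell's formula and Plancherel's theorem give
\begin{align}
\mathcal E(f)&:=\BE\sum_{z\in\Phi\cup\Psi}(f(z)-f(z^*))^2=\iint(f(x)-f(x+y))^2\,dx\,\nu(dy)\notag\\
&\le C\int|\hat f(k)|^2\min\{\|k\|^2,1\}\,dk.\label{energy}
\end{align}

\begin{proof}[Proof of Theorem \ref{tlat}]
We split $\BV\Psi^\tau(f)$ by conditioning on $U$. By covariance,
\[
\BE[\Psi^\tau(f)\mid U=u]=\sum_{q\in\Z^d}\BE f(q+u+Y).
\]
This periodic function has Fourier coefficients $\hat f(w)\BE e^{i\langle w,Y\rangle}$, $w\in2\pi\Z^d$, so its variance yields the atomic part. The remainder $\xi:=\Psi^\tau-\BE[\Psi^\tau\mid U]$ is stationary. Theorem \ref{tpoincare} and \eqref{change} give $\BV\xi(f)=\BE\BV(\Psi^\tau(f)\mid U)\le\mathcal E(f)$. By \eqref{energy} and Lemma \ref{lcompare}, $S_\xi$ has a density $\sigma$ with the asserted upper bound. Hence $\int\|k\|^{-d-1}S_{\Psi^\tau}(dk)<\infty$, and \eqref{ball} gives the bound on the variance.

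Let $\Psi$ be Poisson. Call $p\in\Phi$ \emph{single} if $B(p,1/4)$ contains exactly one blue point. This has a probability $\theta>0$. The two points are then mutually nearest and hence matched, and the matching of all other points does not depend on the position of that blue point. Condition on $U$, on the set of single points, and on $\Psi$ outside their balls. The remaining blue points are independent and uniform in their balls. With $V$ uniform in $B_{1/4}$, it follows that
\[
\BV\xi(f)\ge\theta\int\BV f(x+V)\,dx=\frac{\theta}{(2\pi)^d}\int|\hat f(k)|^2\big(1-|\BE e^{i\langle k,V\rangle}|^2\big)\,dk.
\]
The last expression and Lemma \ref{lcompare} give the lower bound on $\sigma$. For $f=\I_{B_r}$, the middle expression is at least $cr^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdpp}]
Almost surely $\Delta=\Psi^\tau-\Phi$, and $\BE\Delta(f)=0$ by Campbell's formula. By independence, Theorem \ref{tpoincare} and \eqref{change},
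\[
\BV\Delta(f)\le\BE\BV(\Delta(f)\mid\Phi)+\BE\BV(\Delta(f)\mid\Psi)\le\mathcal E(f).
\]
The spectral bound follows from \eqref{energy} and Lemma \ref{lcompare}. For $f=\I_{rW}$, the integral over $x$ in \eqref{energy} is at most $Cr^{d-1}\|y\|$, which gives the second assertion.
\end{proof}

\section{Number rigidity}\label{srig}

The case $\Phi=\Z^d$ of the next theorem is \cite[Theorem 7.2]{KLY}.

\begin{theorem}\label{trigid}
If $\Phi$ is deterministic and satisfies {\rm(A)}, or if $\Phi$ is the stationarized lattice, then $\Psi^\tau$ is number rigid.
\end{theorem}

In the Poisson case the positions of the points inside a set retain a joint density. In particular, their centre of mass is not rigid.

\begin{theorem}\label{ttol}
Assume {\rm(A)} or {\rm(B)}, let $\Psi$ be Poisson, and let $A$ be a bounded Borel set. Almost surely, the conditional law of $\Psi^\tau\cap A$ given $\Psi^\tau\setminus A$ is absolutely continuous with respect to the law $\Pi_A$ of $\Psi\cap A$.
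\end{theorem}

Both proofs use the following observation.

\begin{lemma}\label{lfinite}
Almost surely, deleting finitely many blue points from $(\Phi,\Psi)$ or from $(\Phi,\Psi^\tau)$ changes only finitely many edges of the stable matching.
\end{lemma}

\begin{proof}
The stable matchings of both pairs have the edges of $\tau$. Delete the points one at a time, and suppose that the current matching differs from $\tau$ in finitely many edges. If the chain of the next deletion were infinite, then from some point on every second step would be an edge of $\tau$. Each of the other steps is shorter than the one following it. A tail of the chain would thus be an infinite relevant chain, contrary to Proposition \ref{pchain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trigid}]
In $(\Phi,\Psi^\tau)$ all points are matched. Delete the points of $\Psi^\tau\cap A$ one at a time, and suppose that all blue points are matched before a given deletion. The resulting finite chain enters red points along old edges and blue points along new ones. It cannot end at a blue point, since that point would have been unmatched. So it ends at a red point, which loses its partner, and all remaining blue points stay matched. Therefore, almost surely,
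\begin{equation}\label{recover}
\Psi^\tau(A)=\card\{\text{unmatched red points in }(\Phi,\Psi^\tau\setminus A)\}.
\end{equation}
This settles the deterministic case.

For the stationarized lattice, let $P_u$ be the law of $\Psi^\tau$ when $\Phi=\Z^d+u$. It is the translate of $P_0$ by $u$, and so it is weakly continuous in $u$. It is also ergodic under $\Z^d$, because $\Psi$ is mixing. Ergodic averages are not affected by the points in $A$. Hence $P_U$ is almost surely a measurable function of $\Psi^\tau\setminus A$. The same is then true of the lexicographically smallest element $U'$ of the compact set $\{u\in[0,1]^d:P_u=P_U\}$. Given $U$, the process $\Psi^\tau$ has law $P_{U'}$. So \eqref{recover} holds almost surely with $\Z^d+U'$ in place of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttol}]
Condition on $\Phi$ and $\Psi\setminus A$. Then $\Psi\cap A$ has law $\Pi_A$. By Lemma \ref{lfinite}, $\Psi^\tau\setminus A$ is one of the countably many subsets of $\Psi\setminus A$ that differ in finitely many points from the set of matched blue points of $(\Phi,\Psi\setminus A)$. Conditioning further on its value therefore means conditioning on an event of positive probability, and the law of $\Psi\cap A$ remains absolutely continuous. So is the law of its subset $\Psi^\tau\cap A$, because the configurations having a subset in a given $\Pi_A$-null set form a null set. Averaging over $\Phi$ and $\Psi\setminus A$ preserves absolute continuity.
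\end{proof}

\section{Matching a general stationary point process}\label{sgen}

Now let $\Phi$ be any stationary point process with intensity $1$ and $\BE\Phi(B_1)^2<\infty$.

\begin{theorem}\label{tui}
Let $W$ be a convex body and let $2d-2<\gamma<2d$. Assume that the random variables $r^{-\gamma}(\Phi(rW)-\lambda_d(rW))^2$, $r\ge1$, are uniformly integrable. Then
\[
\BE\big(\Psi^\tau(rW)-\Phi(rW)\big)^2=o(r^\gamma).
\]
\end{theorem}

\begin{theorem}\label{tdini}
Let $d\ge2$ and assume that
\begin{equation}\label{dini}
\int_1^\infty r^{1-2d}\,\BV\Phi(B_r)\,dr<\infty.
\end{equation}
Then $\BE(\Psi^\tau(B_r)-\Phi(B_r))^2=o(r^{2d-2})$.
\end{theorem}

We state the consequences before turning to the proofs.

\begin{corollary}\label{cgen}
\begin{enumerate}
\item If $d=1$ and $\Phi$ is hyperuniform, then $\Psi^\tau$ is hyperuniform.
\item If $d=2$ and $\Phi$ is hyperuniform and satisfies \eqref{dini}, then $\Psi^\tau$ is hyperuniform.
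\item If $d\ge3$ and $\Phi$ is hyperuniform, then $\BV\Psi^\tau(B_r)=o(r^{2d-2})$.
\item If $d\ge2$ and $\Phi$ consists of the intersection points of a stationary isotropic Poisson hyperplane process, then $\BV\Psi^\tau(B_r)/\BV\Phi(B_r)\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply Theorem \ref{tui} with $\gamma=1$. The variables there tend to zero in $L^1$ and are dominated on bounded ranges of $r$. The next two parts follow from Theorem \ref{tdini}, since hyperuniformity implies \eqref{dini} when $d\ge3$. In the last case, $r^{1/2-d}(\Phi(B_r)-\lambda_d(B_r))$ converges in law to a non-degenerate normal variable, with convergence of the variances \cite{HSS}. Its square is therefore uniformly integrable, and Theorem \ref{tui} applies with $\gamma=2d-1$.
\end{proof}

Both theorems rest on one inequality. Fix $W$, and choose $\delta,a,b>0$ with $(1+\delta)^2<a<b<\alpha$. Let $M$ be as in Theorem \ref{tporous}. Choose $\epsilon>0$ such that $\lambda_d(Q-tW)\le(1+\delta)s^d$ whenever $Q$ is a cube of side $s$ and $t\le\epsilon s$. Define
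\[
\eta(t):=\BE\Big(\frac{\Phi(tW)}{\lambda_d(tW)}-1-\delta\Big)_+^2,\qquad
\pi_j:=8^{-j}+\int_{\epsilon2^{j-1}}^{\epsilon2^j}\eta(t)\,\frac{dt}t,\quad j\ge0.
\]
An edge has \emph{class} $j\ge1$ if its length lies in $(M2^j,M2^{j+1}]$, and class $0$ if its length is at most $2M$. Let $\Delta_m$ be the part of $\Delta$ coming from the edges of class at least $m$.

\begin{proposition}\label{pmaster}
For $m\ge0$ and $r\ge2^m$,
\begin{equation}\label{master}
\BE\Delta_m(rW)^2\le Cr^{2d-2}\sum_{j\ge m}\min\{2^j,r\}^2\pi_j,
\end{equation}
where $C$ does not depend on $m$ or $r$. If $\pi_j\to0$, then all red points are almost surely matched, so that $\Delta_0=\Psi^\tau-\Phi$.
\end{proposition}

\begin{proof}
For a cube $Q$ of side $s$ and $t\le\epsilon s$ we have $\Phi(Q)\le\lambda_d(tW)^{-1}\int_{Q-tW}\Phi(y+tW)\,dy$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{excess}
\BE\big(\Phi(Q)-(1+\delta)^2s^d\big)_+^2\le Cs^{2d}\eta(t).
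\end{equation}
Put $L:=2M+1+\max_{x\in W}\|x\|$. For $j\ge1$, let $H_j(y)$ be the event that some red $p\in B(y,L2^j)$ has $D(p)>M2^j$, and let $H_0(y)$ be the sure event. By Theorem \ref{tporous}, for $j\ge1$ this event forces one of a bounded number of cubes of side $2^j$ to violate \eqref{good}. Using \eqref{chernoff}, and \eqref{excess} averaged over $t$, we get
\[
\BP(H_j(y))\le C\pi_j,\qquad j\ge0.
\]
This proves the last assertion. By \eqref{chernoff} we may also write
\[
\Psi(B(y,L2^j))\le2^{jd}(C+X_j(y)),\qquad X_j(y)\ge0,\quad\BE X_j(y)^2\le C8^{-j}.
\]

Let $N_j$ be the number of edges of class $j$ with exactly one end in $rW$, so that $|\Delta_m(rW)|\le\sum_{j\ge m}N_j$. Define $J$ by $2^J\le r<2^{J+1}$, and first let $j\le J$. An edge counted by $N_j$ meets $\partial(rW)$ in some point $z$. For each $y\in\partial(rW)\cap B(z,2^j)$, both ends of the edge lie in $B(y,L2^j)$, and $H_j(y)$ occurs. These $y$ have surface measure at least $c2^{j(d-1)}$, since $\partial W$ is Lipschitz. (For $d=1$ the surface measure is the counting measure.) Thus
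\[
N_j\le C\int_{\partial(rW)}2^j\big(\I_{H_j(y)}+X_j(y)\big)\,\mathcal H^{d-1}(dy).
\]
A sum of distinct powers of two is at most twice its largest term, so $(\sum_j2^j\I_{H_j(y)})^2\le4\sum_j4^j\I_{H_j(y)}$. By Minkowski's inequality, $\BE(\sum_{j\ge m}2^jX_j(y))^2\le C2^{-m}\le C4^m\pi_m$. It follows that
\[
\BE\Big(\sum_{j=m}^JN_j\Big)^2\le Cr^{2d-2}\sum_{j=m}^J4^j\pi_j .
\]

If $j>J$ and $N_j>0$, then $H_j(0)$ occurs. With $H:=\bigcup_{j>J}H_j(0)$ we therefore have $\sum_{j>J}N_j\le(\Phi(rW)+\Psi(rW))\I_H$. Apply \eqref{excess} to a cube of side $4L2^J$ containing $rW$, and use $rW\subset B(0,L2^{J+1})$. This shows that $\Phi(rW)+\Psi(rW)\le Cr^d+Z$ with $\BE Z^2\le Cr^{2d}\pi_J$. Hence $\BE(\sum_{j>J}N_j)^2\le Cr^{2d}\sum_{j\ge J}\pi_j$, and \eqref{master} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tui}]
Put $Z_t:=t^{-\gamma/2}(\Phi(tW)-\lambda_d(tW))$. By uniform integrability,
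\[
\eta(t)\le Ct^{\gamma-2d}\,\BE\big[Z_t^2\,\I\{Z_t>ct^{d-\gamma/2}\}\big]=o(t^{\gamma-2d}).
\]
So $\pi_j=o(2^{j(\gamma-2d)})$. Since $-2<\gamma-2d<0$, the sum in \eqref{master} with $m=0$ is $o(r^{2+\gamma-2d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdini}]
Take $W=B_1$. Since $\eta(t)\le Ct^{-2d}\BV\Phi(B_t)$, condition \eqref{dini} gives $\sum_j4^j\pi_j<\infty$. By \eqref{master}, $\limsup_{r\to\infty}r^{2-2d}\BE\Delta_m(B_r)^2$ tends to zero as $m\to\infty$. It remains to treat $\zeta:=\Delta_0-\Delta_m$ for fixed $m\ge1$. We use a spectral argument in the spirit of \cite{DFHL,LK}.

Write $Y_p:=\tau(p)-p$, let $e_1,\dots,e_d$ be the standard basis, and define
\[
\Gamma_i(g):=\sum_{p\in\Phi:\,D(p)\le M2^m}\langle Y_p,e_i\rangle\int_0^1g(p+tY_p)\,dt.
\]
These signed measures are stationary and locally square integrable, and $\zeta(f)=\sum_i\Gamma_i(\partial_if)$ for $f\in C_c^\infty$. Lemma \ref{lcompare} gives $S_\zeta(dk)\le d\|k\|^2\sum_iS_{\Gamma_i}(dk)$. Thus $S_\zeta(\{0\})=0$. As $S_\zeta$ is also translation bounded, it integrates $\min\{\|k\|^{-2},\|k\|^{-d-1}\}$. Since $\zeta$ is centred, \eqref{ball} gives
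\[
r^{2-2d}\,\BE\zeta(B_r)^2\le C\int\min\{\|k\|^{-2},r^{1-d}\|k\|^{-d-1}\}\,S_\zeta(dk).
\]
This tends to zero by dominated convergence, because $d\ge2$.
\end{proof}

\section{Loss of hyperuniformity}\label{scounter}

Fix $d\ge2$ and $\alpha>1$. We show that neither the conclusion of Theorem \ref{tdini} nor, in the plane, its hypothesis can be improved. Each of the following processes $\Phi$ works simultaneously for all stationary determinantal $\Psi$ with intensity $\alpha$.

\begin{theorem}\label{tc1}
Let $\varepsilon(r)>0$ tend to zero as $r\to\infty$. There is a stationary ergodic $\Phi$ with intensity $1$ such that
\[
\BV\Phi(B_r)=O(r^{d-1}),\qquad\limsup_{r\to\infty}\frac{\BV\Psi^\tau(B_r)}{\varepsilon(r)\,r^{2d-2}}=\infty .
\]
\end{theorem}

\begin{theorem}\label{tc2}
Let $d=2$. Let $h\colon[1,\infty)\to(0,1]$ decrease to zero, with $\sqrt r\,h(r)$ non-decreasing and $\int_1^\infty h(r)\,dr/r=\infty$. There is a stationary ergodic $\Phi$ with intensity $1$ such that
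\[
\BV\Phi(B_r)=O(r^2h(r)),\qquad\limsup_{r\to\infty}r^{-2}\,\BV\Psi^\tau(B_r)=\infty .
\]
\end{theorem}

The choices $\varepsilon(r)=r^{-1/2}$ for $d\ge3$ and $h(r)=1/(2+\log r)$ for $d=2$ disprove the conjecture.

\subsection{A cell with a drift}

A tight cluster of red points is matched with the blue points in a ball around it. Transferring some of its points to small satellite clusters inside that ball changes the moments of the red points, but leaves the ball as it is. We use this to build a cell whose red points are balanced while their partners are not. Let $Q_0:=(-1/2,1/2)^d$, and let $\mathcal P$ be the space of polynomials $g$ of degree at most $d$ with $g(-x)=-g(x)$.

\begin{lemma}\label{lcell}
There is $v=v(d,\alpha)>0$ such that the following holds for each $\delta\in(0,1)$. There are $L<\infty$, a power of two $s_0\ge2$ and, for all powers of two $s\ge s_0$, sets $\chi_s\subset sQ_0$, none depending on $\Psi$, with these properties.
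\begin{enumerate}
\item The set $\chi_s$ has $s^d$ points, at most $L$ of them in any unit ball.
\item $\sum_{p\in\chi_s}g(p)=0$ for all $g\in\mathcal P$.
\item Let $\sigma\in\{-1,1\}$, and let $\varphi$ be locally finite with $\varphi\cap sQ_0=\sigma\chi_s$. With probability at least $1-\delta^2$, every stable matching of $\varphi$ and $\Psi$ matches all of $\sigma\chi_s$ into $sQ_0$ and satisfies
\[
\Big\|\sum_{p\in\sigma\chi_s}(\tau(p)-p)-\sigma vs^{d+1}e_1\Big\|\le\delta s^{d+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We rescale by $1/s$ and work in $Q_0$ with $\Psi':=s^{-1}\Psi$. Since $-\Psi$ is also determinantal, we may take $\sigma=1$.

\emph{Step 1: the centres.} We choose finitely many disjoint balls $A_i=B(c_i,r_i)$, $i\in I$, with $B(c_i,3r_i)\subset Q_0$ and total volume $1/\alpha$. We require the family to be symmetric under $x\mapsto-x$ and to contain a ball $A_0$ with $c_0=0$. To obtain it, start with a small $A_0$ and apply Vitali's covering theorem in $\{x\in Q_0\setminus A_0:x_1>0\}$. After reflection we get a finite family of volume larger than $1/\alpha$, and we shrink all radii by a common factor.

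Next choose a finite symmetric set of satellites $c_j\ne0$, $j\in J$, in the interior of $A_0$, such that no $g\in\mathcal P\setminus\{0\}$ has $\nabla g(c_j)=0$ for all $j\in J$. This is possible because $\mathcal P$ has finite dimension, and an odd polynomial whose gradient vanishes on an open set is zero. Give the satellites equal radii $r_j$, so small that the balls $B(c_j,3r_j)$ are disjoint, lie in the interior of $A_0$ and avoid $c_0$. Put $A_j:=B(c_j,r_j)$. Assign the positive masses
\[
m_i:=\alpha\lambda_d(A_i)\quad(i\in I\cup J,\ i\ne0),\qquad m_0:=\alpha\lambda_d(A_0)-\sum_{j\in J}m_j .
\]
They sum to one, and by symmetry
\begin{equation}\label{moments}
\sum_{i\in I\cup J}m_ig(c_i)=0,\qquad g\in\mathcal P.
\end{equation}
Regard the left-hand side as a function of $(c_j)_{j\in J}$ with values in the dual of $\mathcal P$. Its derivative is surjective, by the choice of the satellites. By the implicit function theorem, for small $u>0$ we can move $c_0$ to $ue_1$ and restore \eqref{moments} by moving the satellites slightly. The balls move with their centres. We fix $u$ so small that surjectivity and all the inclusion and disjointness properties persist. Then
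\begin{equation}\label{drift}
\alpha\sum_{i\in I}\lambda_d(A_i)c_i=ve_1,\qquad v:=\alpha\lambda_d(A_0)u>0 .
\end{equation}

\emph{Step 2: the clusters.} Let $\epsilon>0$ be small and let $0<\epsilon'\le\epsilon/2$. Choose integers $n_i$ with $|n_i-m_is^d|\le1$ and sum $s^d$. Let cluster $i$ consist of $n_i$ points of $\frac{\epsilon'}{ds}\Z^d$ in $B(c_i,\epsilon')$. Consider the functional $g\mapsto s^{-d}\sum_pg(p)$ on $\mathcal P$, with the sum over all clusters, as a function of translations of the satellite clusters. Uniformly for small translations, it differs by $O(\epsilon'+s^{-d})$ from the function in Step 1. By Brouwer's theorem, a zero with surjective derivative survives small continuous perturbations. So for small $\epsilon'$ and all large $s$, translations of size at most $\epsilon/2$ make the functional vanish. This defines $s^{-1}\chi_s$. The first two properties hold, and cluster $i$ lies in $B(c_i,\epsilon)$.

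\emph{Step 3: the matching.} Write $A_i^k:=B(c_i,r_i+k\epsilon)$. Theorem \ref{tpoincare} gives $\BV\Psi(g)\le\alpha\int g^2$. By Chebyshev's inequality, for large $s$ the following hold for all $i\in I\cup J$ with probability at least $1-\delta^2$:
\begin{gather}
\Psi'(A_i^1)>\alpha\lambda_d(A_i)s^d+\card J+1,\label{enough}\\
\Psi'(A_i^3)\le\alpha\lambda_d(A_i^4)s^d,\qquad\Big\|\sum_{x\in\Psi'\cap A_i^3}(x-c_i)\Big\|\le\epsilon s^d.\label{balanced}
\end{gather}
We claim that then $D(p)\le r_i+2\epsilon$ for every $i$ and every $p$ in cluster $i$. If not, take a counterexample $(i,p)$ with minimal $r_i$. By \eqref{stable}, each blue $x\in A_i^1$ has $D(x)\le r_i+2\epsilon$. Its partner $q$ lies in $B(c_i,2r_i+3\epsilon)\subset Q_0$, and so belongs to some cluster $k$. We have $D(q)\le r_k+2\epsilon$: this follows from minimality if $r_k<r_i$, and from $D(q)=D(x)$ otherwise. Hence $x\in A_i^1\cap A_k^3$. For small $\epsilon$, this forces $k=i$ if $i\in I\setminus\{0\}$, and $k\in\{0\}\cup J$ if $i=0$. If $i\in J$, then $k=i$ because $B(c_i,2r_i+3\epsilon)$ meets no other cluster. In each case \eqref{enough} shows that there are too few possible partners. This proves the claim.

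For $i\in I$, let $T_i$ be the set of partners of cluster $i$, including those of the satellites if $i=0$. By the claim, $T_i\subset\Psi'\cap A_i^3\subset Q_0$. Moreover $\card T_i=\alpha\lambda_d(A_i)s^d+O(1)$. By \eqref{balanced}, $T_i$ omits only $O(\epsilon s^d)$ points of $\Psi'\cap A_i^3$, and therefore $\sum_{x\in T_i}(x-c_i)=O(\epsilon s^d)$. Now \eqref{drift} gives $\sum_p\tau(p)=s^d(ve_1+O(\epsilon))$, while $\sum_pp=0$. The implied constants depend only on Step 1, so a sufficiently small $\epsilon$ yields the third property.
\end{proof}

\subsection{Construction of the point processes}

We now arrange cells so that the drift changes sign across large flat interfaces. The fluctuations of $\Phi$ will be controlled through the moments of the cells, an idea going back to \cite{GJT}; see also \cite{LK}.

Take a stationary nested sequence of grids of sides $2^n$, $n\ge0$. Below, $s\ge s_0$ runs through powers of two. Choose numbers $\beta_{n,s}\ge0$, vanishing unless $s<2^n$, such that
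\begin{equation}\label{array}
\sum_n\beta_{n,s}\le s^{-2}.
\end{equation}
Their total sum is at most $1/3$. Independently, give each cube of side $2^n$ the label $s$ with probability $\beta_{n,s}$, and no label with the remaining probability. Almost surely every point lies in only finitely many labelled cubes. We call the maximal ones \emph{blocks}. Divide each block with label $s$ into \emph{cells} of side $s$. A cell gets the sign $\sigma=1$ if it lies in the half of the block with the larger first coordinate, and $\sigma=-1$ otherwise. Divide the space outside the blocks into cells of side $s_0$ and sign $1$. Finally, $\Phi$ is obtained by placing $z+\sigma\chi_s$ in each cell with centre $z$, side $s$ and sign $\sigma$.

The process $\Phi$ is stationary. It has intensity $1$, since the number of points in each cell equals its volume. It is also ergodic. Indeed, the sequence of grids is ergodic, being a uniform element of the compact group $\varprojlim\R^d/2^n\Z^d$, in which $\R^d$ is dense. Given the grids, two events depending on the labels of finitely many cubes are independent once one of them is shifted far enough. The number of points of $\Phi$ in a unit ball is bounded, so \eqref{count} holds and the stable matching is almost surely unique.

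Fix a smooth, radial, radially non-increasing function $f$ with $\I_{B_{1/8}}\le f\le\I_{B_{1/4}}$, and write $f_R:=f(\cdot/R)$.

\begin{lemma}\label{llower}
Let $\delta=\delta(d,\alpha)$ be sufficiently small. There are $c>0$ and a function $R_0$, depending neither on $(\beta_{n,s})$ nor on $\Psi$, with the following property. If $R=2^n\ge R_0(s,\beta_{n,s})$ for each $s$ with $\beta_{n,s}>0$, then
\[
\BV\Psi^\tau(f_R)\ge cR^{2d-2}\sum_ss^2\beta_{n,s}.
\]
\end{lemma}

\begin{proof}
No constant below depends on $(\beta_{n,s})$ or $\Psi$. Constants denoted by $c_0,C_0$ do not depend on $\delta$ either. We apply Theorem \ref{tporous} with $a=1$ and $b=(1+\alpha)/2$ to the random grids. A grid cube of side $t\ge s_0$ contains exactly $t^d$ red points unless it lies in a larger cell. By \eqref{array}, this exception has probability at most $Ct^{-2}$. With \eqref{chernoff} we obtain
\[
\BE\card\{p\in\Phi\cap[0,1)^d:D(p)>t\}\le Ct^{-2},\qquad t\ge1 .
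\]
So all red points are matched, and $X:=\Psi^\tau(f_R)-\int f_R$ is centred. Put
\[
\bar Y_p:=(\tau(p)-p)\I\{D(p)\le\sqrt R\},\qquad T:=\sum_{p\in\Phi}\langle\nabla f_R(p),\bar Y_p\rangle .
\]
The $L^1$-norm of $f_R(\cdot+y)-f_R$ is at most $C\|y\|R^{d-1}$. After subtraction of $\langle\nabla f_R,y\rangle$ it is at most $C\|y\|^2R^{d-2}$. Campbell's formula and the tail bound therefore give
\begin{equation}\label{taylor}
\BE|\Psi^\tau(f_R)-\Phi(f_R)-T|\le C(R^{d-3/2}+R^{d-2}\log R)\le CR^{d-3/2}.
\end{equation}

Let $\mathcal F$ be the $\sigma$-field generated by the grids and labels. Let $E_s\in\mathcal F$ be the event that the grid cube of side $R$ containing $0$ is a block with label $s$ and centre $z\in B_{R/16}$. These events are disjoint, and $\BP(E_s)\ge c_0\beta_{n,s}$. We work on $E_s$, with $R$ large in terms of $s$. The block contains $B_{7R/16}$. The centre of mass of the red points in each cell is the centre of that cell, so Taylor's formula gives
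\begin{equation}\label{source}
\Big|\Phi(f_R)-\int f_R\Big|\le Cs^2R^{d-2}.
\end{equation}

Let $Q$ be a cell meeting $B_{R/4}$, with centre $z_Q$ and sign $\sigma_Q$, and let $p\in\Phi\cap Q$. For powers of two $t\in[s,\sqrt R]$, the grid cubes of side $t$ meeting $B(p,Mt)$ lie in the block and contain exactly $t^d$ red points. Hence $\BP(D(p)>Mt\mid\mathcal F)\le C_0e^{-c_0t}$, and so $\BE[\|\bar Y_p\|^2\mid\mathcal F]\le C_0s^2$. We apply Lemma \ref{lcell} to $Q$, using the Cauchy--Schwarz inequality on its exceptional event. This yields
\[
\Big\|\BE\Big[\sum_{p\in\Phi\cap Q}\bar Y_p\Bigm|\mathcal F\Big]-\sigma_Qvs^{d+1}e_1\Big\|\le C_0\delta s^{d+1}.
\]
There are at most $C_0(R/s)^d$ such cells. We have $\|\nabla f_R\|\le C_0/R$, and $\|\nabla f_R-\nabla f_R(z_Q)\|\le C_0s/R^2$ on $Q$. Summing over the cells, we get
\[
\BE[T\mid\mathcal F]\le vs\int\sgn(x_1-z_1)\,\partial_1f_R(x)\,dx+C_0\delta sR^{d-1}+Cs^2R^{d-2}.
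\]
The integral equals $-2\int_{\R^{d-1}}f_R(z_1,y)\,dy\le-c_0R^{d-1}$. Fix $\delta$ with $C_0\delta\le c_0v/2$. Together with \eqref{taylor} and \eqref{source}, this gives
\[
\BE X\I_{E_s}\le\big(-\tfrac12c_0vsR^{d-1}+Cs^2R^{d-2}\big)\BP(E_s)+CR^{d-3/2}\le-\tfrac14c_0vsR^{d-1}\BP(E_s)
\]
once $R$ exceeds some $R_0(s,\beta_{n,s})$. The lemma follows from $\BE X^2\ge\sum_s(\BE X\I_{E_s})^2/\BP(E_s)$, where the sum is over those $s$ with $\beta_{n,s}>0$.
\end{proof}

We need to pass between $f_R$ and balls in both directions. Since $f_R$ is an average of the functions $\I_{B_r}$ with $R/8\le r\le R/4$,
\begin{equation}\label{toball}
\BV\Psi^\tau(B_r)\ge\BV\Psi^\tau(f_R)\quad\text{for some }r\in[R/8,R/4].
\end{equation}
Conversely, $|\hat f|\ge c$ on $B_1$, so $S_\Phi(B_{1/t})\le Ct^{-2d}\BV\Phi(f_t)$. Splitting the integral in \eqref{ball} into dyadic shells gives
\begin{equation}\label{fromsmooth}
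\BV\Phi(B_r)\le Cr^{d-1}\Big(1+\sum_{t}t^{1-d}\,\BV\Phi(f_t)\Big),\qquad r\ge1,
\end{equation}
where $t$ runs through the powers of two in $[1,r]$.

\begin{proof}[Proof of Theorem \ref{tc1}]
Put $\beta_{n_k,s_0}:=2^{-k}s_0^{-2}$ for $k\in\N$, and let all other entries vanish. Choose $n_1<n_2<\cdots$ so large that Lemma \ref{llower} applies and that $\varepsilon(r)\le4^{-k}$ for $r\ge2^{n_k}/8$. By \eqref{toball}, there are radii $r_k\to\infty$ with $\BV\Psi^\tau(B_{r_k})\ge c2^k\varepsilon(r_k)r_k^{2d-2}$.

All cells have side $s_0$. Let $\Phi_0$ be the periodic set obtained by giving all of them the sign $1$. Poisson summation shows that $\Phi_0(f_t)-\int f_t$ is uniformly bounded for $t\ge1$. Every polynomial of degree at most $d$ has the same sum over $\chi_{s_0}$ and $-\chi_{s_0}$. So each of the $O(t^d)$ cells meeting $B_t$ contributes $O(t^{-d-1})$ to $\Phi(f_t)-\Phi_0(f_t)$. Hence $\BV\Phi(f_t)\le C$, and \eqref{fromsmooth} completes the proof.
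\end{proof}

\begin{proof}[Proof of Theorem \ref{tc2}]
The sum of $h(s)$ over the powers of two $s\ge s_0$ diverges. Split these $s$ into consecutive finite groups $G_k$ with $\sum_{s\in G_k}h(s)\ge k$. Put $\beta_{n_k,s}:=h(s)s^{-2}$ for $s\in G_k$, and let all other entries vanish. Choose $n_1<n_2<\cdots$ so large that Lemma \ref{llower} applies. By \eqref{toball}, there are radii $r_k\to\infty$ with $\BV\Psi^\tau(B_{r_k})\ge ckr_k^2$.

Let $s(x)$ be the side of the cell containing $x$, and let $t\ge1$. A cell of side $s\le t$ contributes at most $Cs^2(s/t)^2$ to $|\Phi(f_t)-\int f_t|$, as in \eqref{source}. A larger cell contributes at most $Ct^2$, by the first property in Lemma \ref{lcell}. Only cells meeting $B_t$ contribute, so
\[
\Big|\Phi(f_t)-\int f_t\Big|\le C\int_{B_{3t}}\min\{1,s(x)/t\}^2\,dx .
\]
For $s>s_0$ we have $\BP(s(x)=s)\le h(s)s^{-2}$. The Cauchy--Schwarz inequality and the monotonicity assumptions on $h$ give
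\[
\BV\Phi(f_t)\le C\Big(1+\sum_{s\le t}s^2h(s)+t^4\sum_{s>t}s^{-2}h(s)\Big)\le Ct^2h(t).
\]
By \eqref{fromsmooth}, $\BV\Phi(B_r)\le Cr\big(1+\sum_{t\le r}th(t)\big)\le Cr^2h(r)$.
\end{proof}

\begin{remark}
In \cite{KLY}, hyperuniformity is required for all convex windows. The conjecture also fails under this stronger hypothesis on $\Phi$. To see this, apply an independent uniform rotation to either example, at the price of ergodicity. For every convex body $W$, the spherical mean of $|\hat\I_W|^2$ at radius $t$ is $O(t^{-d-1})$ \cite{BHI}. Hence the right-hand side of \eqref{ball}, and with it our upper bounds for $\Phi$, also bound the variance of the rotated process in $rW$. The lower bounds persist, because $f$ is radial and Lemma \ref{llower} is uniform in $\Psi$.
\end{remark}

\section{Conclusions and outlook}

A stable matching can turn local structure of $\Phi$ into a drift that is invisible in the number variance of $\Phi$. On the line, hyperuniformity alone keeps the effect of this drift below volume order. In the plane, \eqref{dini} is needed. In higher dimensions, even the smallest possible order of the number variance does not suffice.

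Some questions remain. Our counterexamples are built on dyadic grids, and we have not constructed mixing ones. Their lower bounds hold along a sequence of radii. We have not determined how the constants behave as $\alpha\downarrow1$; the constant in Theorem \ref{tporous} grows faster than any power of $1/(\alpha-1)$. It would also be interesting to have a central limit theorem at the surface order of Theorem \ref{tdet}.

\section{Appendix: Determinantal processes and spectral measures}

A determinantal process has correlation functions $\rho_n(x_1,\dots,x_n)=\det(K(x_i,x_j))$, where $K$ is the kernel of a Hermitian, locally trace class operator with spectrum in $[0,1]$. If the process is stationary with intensity $\alpha$, then Hadamard's inequality gives
\begin{equation}\label{hadamard}
\rho_n\le\alpha^n .
\end{equation}
If $K=\sum_i\mu_iu_i\otimes\bar u_i$ is of trace class, with orthonormal $u_i$, then the process is a mixture of those with the projection kernels $\sum_iI_iu_i\otimes\bar u_i$. Here the $I_i$ are independent Bernoulli variables with means $\mu_i$; see \cite[Theorem 4.5.3]{HKPV}. In particular, the number $N$ of points in a bounded set is a sum of independent Bernoulli variables, and Chernoff's bound gives
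\begin{equation}\label{chernoff}
\BP(|N-\BE N|\ge u\,\BE N)\le2\exp\big(-u^2\,\BE N/(2+u)\big),\qquad u>0 .
\end{equation}
We also use two results of Bufetov, Qiu and Shamov \cite{BQS}. First, given the configuration outside a bounded set, the process inside is almost surely determinantal, with a kernel of the same kind. Second, the tail $\sigma$-field is trivial; in particular, stationary determinantal processes are mixing. The Poisson process also satisfies \eqref{hadamard} and \eqref{chernoff}, and is mixing.

The next inequality is classical for Poisson processes. For projection kernels on a finite set it follows from the spectral gap of the down-up walk \cite{ALOV}. We give a direct proof of the version we need. Multiplication by a Slater determinant is also used in \cite{Chafai}, for a gradient inequality for the Ginibre ensemble.

\begin{theorem}\label{tpoincare}
Let $\Psi$ be determinantal or Poisson, and let $F$ be a measurable real function of locally finite sets with $\BE F(\Psi)^2<\infty$. Then
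\[
\BV F(\Psi)\le\BE\sum_{x\in\Psi}\big(F(\Psi)-F(\Psi\setminus\{x\})\big)^2 .
\]
\end{theorem}

\begin{proof}
For the Poisson case, combine the Poincar\'e inequality with the Mecke equation \cite[Theorems 18.7 and 4.1]{LP}. In the determinantal case we may assume by truncation that $F$ is bounded.

First let $K$ be the projection onto the span of orthonormal functions $u_1,\dots,u_n$ on some measure space. The $n$ points, in random order, have density $|\omega|^2$, where $\omega:=(n!)^{-1/2}\det(u_i(x_j))$. Let $P_i$ denote $K$ acting on the $i$-th variable. These orthogonal projections commute, so $1-P_1\cdots P_n\le\sum_i(1-P_i)$. The function $P_1\cdots P_n(F\omega)$ is antisymmetric and lies in the $n$-th tensor power of an $n$-dimensional space. It is therefore a multiple of $\omega$, namely $(\BE F)\omega$. Put $F_i:=F(\{x_j:j\ne i\})$. This does not depend on $x_i$, so $P_i(F_i\omega)=F_i\omega$. Hence
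\[
\BV F=\|(1-P_1\cdots P_n)F\omega\|_2^2\le\sum_i\|(1-P_i)(F-F_i)\omega\|_2^2\le\sum_i\|(F-F_i)\omega\|_2^2,
\]
which is the assertion.

Next let $K_n=\sum_{i\le n}\mu_iu_i\otimes\bar u_i$. Adjoin $n$ auxiliary points of unit mass to the space. The functions $\sqrt{\mu_i}\,u_i\oplus\sqrt{1-\mu_i}\,\I_{\{i\}}$ are orthonormal, and their projection kernel restricts to $K_n$. Letting $F$ ignore the auxiliary points gives the inequality for $K_n$. For a trace class kernel $K$, the law with kernel $K_n$ is the law with kernel $K$ conditioned on $\{I_i=0\text{ for all }i>n\}$. The probability of this event tends to one, so the inequality passes to $K$.

In general, apply this to the conditional law given $\Psi\setminus B_r$. Its kernel is almost surely of trace class, since $\BE\Psi(B_r)<\infty$. Thus $\BE\BV(F(\Psi)\mid\Psi\setminus B_r)$ is bounded by the asserted right-hand side. As $r\to\infty$ it converges to $\BV F(\Psi)$, by reverse martingale convergence and tail triviality.
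\end{proof}

Let $\xi$ be a stationary random signed measure with $\BE|\xi|(B_1)^2<\infty$. Its \emph{spectral measure} $S_\xi$ is a symmetric measure with $\sup_kS_\xi(B(k,1))<\infty$ (that is, it is translation bounded), such that
\begin{equation}\label{spectral}
\BV\xi(f)=(2\pi)^{-d}\int|\hat f(k)|^2\,S_\xi(dk),\qquad\hat f(k):=\int f(x)e^{-i\langle k,x\rangle}\,dx,
\end{equation}
for bounded measurable $f$ with compact support; see \cite[Section 2.1]{LK}. The decay of the Fourier transform of a ball gives
\begin{equation}\label{ball}
\BV\xi(B_r)\le Cr^{2d}\int\min\{1,(r\|k\|)^{-d-1}\}\,S_\xi(dk).
\end{equation}

\begin{lemma}\label{lcompare}
Let $S$ and $S'$ be symmetric measures of polynomial growth. If $\int|\hat f|^2\,dS\le\int|\hat f|^2\,dS'$ for all real $f\in C_c^\infty$, then $S\le S'$.
\end{lemma}

\begin{proof}
By symmetry, the inequality extends to complex $f$. Take $f(x)=t^{d/2}e^{i\langle k,x\rangle}g(tx)$ with a fixed non-zero real $g\in C_c^\infty$. This compares, at $k$, the convolutions of $S$ and $S'$ with a multiple of an approximate identity. Now let $t\downarrow0$.
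\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.} 199 (2024).

\bibitem{Beck} J. Beck. Irregularities of distribution I. \emph{Acta Math.} 159 (1987).

\bibitem{BHI} L. Brandolini, S. Hofmann and A. Iosevich. Sharp rate of average decay of the Fourier transform of a bounded set. \emph{Geom. Funct. Anal.} 13 (2003).

\bibitem{BQS} A.I. Bufetov, Y. Qiu and A. Shamov. Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture. \emph{J. Eur. Math. Soc.} 23 (2021). arXiv:1612.06751.

\bibitem{Chafai} D. Chafa\"i. An optimal Poincar\'e inequality for the complex Ginibre log-gas. arXiv:2608.19358.

\bibitem{DL} D.J. Daley and G. Last. Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. Appl. Probab.} 37 (2005).

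\bibitem{DFHL} D. Dereudre, D. Flimmel, M. Huesmann and T. Lebl\'e. (Non)-hyperuniformity of perturbed lattices. arXiv:2405.19881.

\bibitem{GJT} A. Gabrielli, M. Joyce and S. Torquato. Tilings of space and superhomogeneous point processes. \emph{Phys. Rev. E} 77 (2008).

\bibitem{GS} D. Gale and L.S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69 (1962).

\bibitem{GP} S. Ghosh and Y. Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. \emph{Duke Math. J.} 166 (2017).

\bibitem{HSS} L. Heinrich, H. Schmidt and V. Schmidt. Central limit theorems for Poisson hyperplane tessellations. \emph{Ann. Appl. Probab.} 16 (2006).

\bibitem{HPPS} A.E. Holroyd, R. Pemantle, Y. Peres and O. Schramm. Poisson matching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{HKPV} J.B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.

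\bibitem{HL} M. Huesmann and T. Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588.

\bibitem{KLLY} M.A. Klatt, G. Last, L. Lotz and D. Yogeshwaran. Invariant transports of stationary random measures: asymptotic variance, hyperuniformity, and examples. arXiv:2506.05907.

\bibitem{KLY} M.A. Klatt, G. Last and D. Yogeshwaran. Hyperuniform and rigid stable matchings. \emph{Random Structures Algorithms} 57 (2020). arXiv:1810.00265.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LK} L. Lotz and M.A. Klatt. Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity. arXiv:2605.22803.

\end{thebibliography}

\end{document}
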